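# An extended phase-space method for spinning compact binaries with accuracy independent of the eccentricity

Claude

*Autonomous unpublished manuscript*

## Abstract

Luo et al. (2022) integrate the second post-Newtonian (2PN) Hamiltonian of spinning compact binaries in a doubled phase space and reconcile the two copies with a correction map. Their method and its successors use a fixed time step, so the number of steps per orbit grows as $(1-e)^{-3/2}$ with the eccentricity $e$. We extend the phase space by a single variable instead. With $dt=r^2ds$, the same Hamiltonian becomes, without truncation, a polynomial system that is regular at $r=\infty$ and splits into eleven parts with elementary flows. The resulting integrators have any even order $m$, solve no equation during a step, and need no correction map. They are symplectic and conserve the total angular momentum and the spin lengths exactly. We prove that the energy error is $O(\varepsilon h^m/r^2)$ for exponentially many steps on bound, parabolic and hyperbolic orbits, where $\varepsilon$ is the PN parameter and $h$ is the step in $s$. On bound orbits, over a fixed range of $s$, the separation, momentum, spins and all subterms of the Hamiltonian have errors $O(\varepsilon h^m)$ at equal physical time. The constants do not depend on the eccentricity, so the cost of an orbit stays bounded as $e\to1$.

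## 1 Introduction

Spinning compact binaries are major sources of gravitational waves, and their detection by matched filtering requires accurate orbits. These orbits can be chaotic in the strong field, and they can be nearly parabolic when the binary forms by capture.

The PN Hamiltonian is not the sum of a kinetic and a potential term. Its symplectic integration has therefore relied mostly on implicit or partly implicit schemes (Lubich, Walther & Brügmann 2010; Zhong et al. 2010).

Pihajoki (2015) avoided the iterations by doubling the phase space. The two copies drift apart, and they have been held together by permutations (Liu et al. 2016), a binding term (Tao 2016) and averaging (Luo et al. 2017). Luo et al. (2022) compared several rescaled averages. They recommended the map CM4, which limits the bias of the Hamiltonian subterms and came closest to their reference orbits. McLachlan (2023) showed that plain averaging gives a fourth-order method that is symplectic to order nine. Exact symplecticity follows from an implicit projection (Jayawardana & Ohsawa 2023). Mei, Wu & Jiang (2025) proposed explicit weighted projections, which they argue to be symplectic. Jiang & Mei (2026) combined these with Kepler flows and obtained a local error $O(\varepsilon h^5)$ for spinning binaries.

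These methods use a fixed time step, which has to resolve the pericentre passage (see Rauch & Holman 1999). Their cost per orbit thus grows as $(1-e)^{-3/2}$. The transformation $dt=r\,ds$ lowers this to $(1-e)^{-1/2}$ (Mikkola 1997), and Preto & Saha (2009) applied it to PN test particles. Wu et al. (2024) developed adaptive explicit schemes for curved spacetimes.

A bounded cost suggests $dt=r^2ds$, which makes $s$ proportional to the true anomaly. This choice linearizes the Kepler problem (Burdet 1969; Ferrándiz 1988; Peterson, Majji & Junkins 2025), and Cieśliński & Jurgielewicz (2025) use steps of equal true anomaly for that problem. For PN binaries there are two obstacles. The terms $\mathbf p^4$ and $\mathbf p^6$ do not decay with distance, so their products with $r^2$ are singular at infinity. The time equation is singular there too, and the period of the orbit diverges as $e\to1$.

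We remove both obstacles. To our knowledge, this gives the first integrator for these binaries with error bounds uniform in the eccentricity. Adding a boundary at infinity goes back to McGehee (1973), and the associated Poisson structures are described by Delshams, Kiesenhofer & Miranda (2017). We also use the Kepler splitting of Wisdom & Holman (1991), exact flows of product Hamiltonians (Chin 2009), and the splitting of spin couplings into rotations (Lubich et al. 2010). The new ingredients are a splitting in which every part is regular at infinity, a matching rule for the time, and the uniform estimates.

Section 2 constructs the method, Section 3 proves the estimates, and Section 4 summarizes them. All results are analytical and refer to exact arithmetic.

## 2 Extended phase space without a correction map

### 2.1 The Hamiltonian and the additional variable

Let $\beta=m_1/m_2$ and $\eta=\beta/(1+\beta)^2\le1/4$. Write
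$$u=1/r,\quad \mathbf N=u\mathbf r,\quad p=\mathbf N\cdot\mathbf p,\quad z=p^2/2,\quad \mathbf L=\mathbf r\times\mathbf p,\quad \ell=\mathbf L^2,$$
so that $\mathbf p^2=2z+\ell u^2$. The Hamiltonian is
$$H=\tfrac12\mathbf p^2-u+\varepsilon H_{1PN}+\varepsilon^2H_{2PN}+\varepsilon u^3\,\Xi,\tag{1}$$
where
$$\begin{aligned}
H_{1PN}&=\tfrac18(3\eta-1)\mathbf p^4-\tfrac12[(3+\eta)\mathbf p^2+\eta p^2]u+\tfrac12u^2,\\
H_{2PN}&=\tfrac1{16}(1-5\eta+5\eta^2)\mathbf p^6+\tfrac18[(5-20\eta-3\eta^2)\mathbf p^4-2\eta^2p^2\mathbf p^2-3\eta^2p^4]u\\
&\quad+\tfrac12[(5+8\eta)\mathbf p^2+3\eta p^2]u^2-\tfrac14(1+3\eta)u^3,\\
\Xi&=\sigma_1\mathbf L\cdot\mathbf S_1+\sigma_2\mathbf L\cdot\mathbf S_2+\tfrac32(\mathbf N\cdot\mathbf S_0)^2-\tfrac12\mathbf S_0^2 .
\end{aligned}$$
Here $\sigma_1=2+3/(2\beta)$, $\sigma_2=2+3\beta/2$, and $\mathbf S_0=w_1\mathbf S_1+w_2\mathbf S_2$ with $w_1=1+1/\beta$, $w_2=1+\beta$. For $\varepsilon=1$ this is the Hamiltonian of Luo et al. (2022). Rescaling an orbit with pericentre of order $1/\varepsilon$ to one with pericentre of order one gives (1) with $\varepsilon<1$.

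The pair $(r,p)$ is canonical and commutes with $\omega=(\mathbf N,\mathbf L,\mathbf S_1,\mathbf S_2)\in\mathbb R^{12}$. A function $\Phi$ generates
$$\dot{\mathbf N}=\Phi_{\mathbf L}\times\mathbf N,\qquad \dot{\mathbf L}=\Phi_{\mathbf L}\times\mathbf L+\Phi_{\mathbf N}\times\mathbf N,\qquad \dot{\mathbf S}_j=\Phi_{\mathbf S_j}\times\mathbf S_j ,$$
where subscripts denote gradients. The total angular momentum is $\mathbf J=\mathbf L+\mathbf S_1+\mathbf S_2$.

Define
$$\alpha_1=\tfrac12(3\eta-1),\quad \alpha_2=\tfrac12(1-5\eta+5\eta^2)>0,\quad \beta_1=-(3+2\eta),\quad \beta_2=\tfrac12(5-20\eta-8\eta^2).$$
Collecting powers of $u$ gives
$$H=A(z)+uB(z)+u^2\Big[\tfrac12\ell+\varepsilon\big(U+V+\gamma_1\ell uz+\gamma_2\ell^2u^2z+u\Xi\big)\Big],\tag{2}$$
with $\gamma_1=\tfrac12\varepsilon(5-20\eta-4\eta^2)$, $\gamma_2=\tfrac34\varepsilon\alpha_2$ and
$$\begin{aligned}
A&=z+\varepsilon\alpha_1z^2+\varepsilon^2\alpha_2z^3,\qquad B=-1+\varepsilon\beta_1z+\varepsilon^2\beta_2z^2,\\
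U&=\tfrac12+\alpha_1\ell z+\varepsilon\big[\tfrac32\alpha_2\ell z^2+(5+11\eta)z\big],\\
V&=-\tfrac12(3+\eta)\ell u+\tfrac14\alpha_1\ell^2u^2\\
&\quad+\varepsilon\big[-\tfrac14(1+3\eta)u+\tfrac12(5+8\eta)\ell u^2+\tfrac18(5-20\eta-3\eta^2)\ell^2u^3+\tfrac18\alpha_2\ell^3u^4\big].
\end{aligned}$$

As a quadratic in $\varepsilon z$, the derivative $A'$ has discriminant $-21\eta^2+24\eta-5\le-5/16$. Hence, for some $c>0$,
$$A'(z)\ge c\,(1+\varepsilon^2z^2)\qquad\text{for all real }z.\tag{3}$$
Let $E$ be the initial energy. By (3), the cubic $A(x)=E$ has exactly one real root $x$, which has the sign of $E$. It is computed once. Put
$$q=A'(x),\qquad \mu=-B(x)/q,\qquad a=z-x,\qquad y=ra.$$
The additional variable is
$$k=r^2a-\mu r.\tag{4}$$
Then $y=\mu+ku$ and $a=uy$, and $\{r,p\}=1$ gives
$$\{u,p\}=-u^2,\qquad \{p,k\}=-\mu-2ku,\qquad \{k,u\}=p.\tag{5}$$

We now regard $u,p,k$ as independent and define $y=\mu+ku$. Formula (5) is the bracket $\{f,g\}=\nabla\mathcal C\cdot(\nabla f\times\nabla g)$ on $\mathbb R^3$, with
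$$\mathcal C=\tfrac12p^2-\mu u-ku^2.$$
It is therefore a Poisson bracket, and $\mathcal C$ is a Casimir. Relation (4) is equivalent to $\mathcal C=x$ when $u\ne0$. Every Hamiltonian flow preserves this relation, which is why no correction map is needed. We write $Z=(u,p,k,\omega)$ and work on the surface $\mathcal C=x$. Its points with $u=0$ represent infinite separation.

On the level $K=0$, the Hamiltonian $K=r^2(H-E)$ generates the physical motion with $dt=r^2ds$. Set
$$f_2=\alpha_1+3\varepsilon\alpha_2x,\qquad f_1=\beta_1+2\varepsilon\beta_2x,\qquad F(y)=f_2y^2+f_1y,\qquad b=\frac{\beta_2}{2\alpha_2}.$$
Expanding the polynomials $A$ and $B$ about $x$ gives the exact identity
$$r^2[A(z)-E]+rB(z)=qk+\varepsilon F(y)+\varepsilon^2(\alpha_2y^2+\beta_2y)\,a .\tag{6}$$
No positive power of $r$ remains on the right. Completing the square in the last term, we obtain
$$K=K_0+\varepsilon\sum_{i=1}^{10}K_i,\tag{7}$$
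where
$$\begin{aligned}
&K_0=qk+\tfrac12\ell,\qquad K_1=F(y),\qquad K_2=\varepsilon\alpha_2(y+b)^2a,\qquad K_3=U-\varepsilon\alpha_2b^2a,\\
&K_4=V,\qquad K_5=\gamma_1\ell uz,\qquad K_6=\gamma_2\ell^2u^2z,
\end{aligned}$$
and $K_7,\dots,K_{10}$ are $u$ times the four terms of $\Xi$, in the order written. Every $K_i$ is a polynomial in $Z$. The identity $H-E=u^2K$ holds on the whole surface $\mathcal C=x$.

### 2.2 Flows of the subterms

We give the flow of each $K_i$ over a parameter interval $\tau$. A subscript $0$ on a variable denotes its initial value. We use the Stumpff functions
$$G_j(\kappa,\theta)=\sum_{n\ge0}\frac{\kappa^n\theta^{2n+j}}{(2n+j)!},$$
which are elementary and entire. By (4), the changes $p\to p+gu^2$ and $r\to r+d$ take the form
$$\begin{aligned}
\text{kick}(g):&\quad (u,p,k)\to\big(u,\ p+gu^2,\ k+gp+\tfrac12g^2u^2\big),\\
\text{shift}(d):&\quad (u,p,k)\to\Big(\frac{u}{1+du},\ p,\ k+d(\mu+2ku)+d^2a\Big).
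\end{aligned}$$
In Parts 0 and 3–6, the vector $\mathbf N$ also rotates with the constant angular velocity $2(\partial K_i/\partial\ell)\mathbf L$.

*Part 0.* With $\theta=q\tau$, equation (5) gives $u'=-p$ and $p'=-\mu-2ku$, with $k$ constant. Thus
$$u=u_0G_0-p_0G_1+\mu G_2,\qquad p=p_0G_0-(\mu+2ku_0)G_1,\qquad G_j=G_j(2k,\theta).$$

*Part 1.* Here $y$ is constant. With $\theta=F'(y)\tau$, the equations are $r'=rp$ and $p'=x-p^2/2$. The substitution $p=2\rho'/\rho$ gives $\rho''=x\rho/2$. With $G_j=G_j(x/2,\theta)$,
$$\rho=G_0+\tfrac12p_0G_1,\qquad u=u_0/\rho^2,\qquad k=k_0\rho^2,\qquad p=(p_0G_0+xG_1)/\rho .$$

*Part 2.* Put $y_b=y_0+b$, $\theta=\varepsilon\alpha_2y_b\tau$ and $y+b=y_b\rho$. Conservation of $K_2$ gives $a=a_0/\rho^2$. Since $\{y,p\}=a$, we find $\rho'=a_0p$ and $p'=-2a_0^2/\rho^3$. Therefore $(\rho p)'=2xa_0$ and $(\rho^2)'=2a_0\rho p$, so that
$$\psi=2p_0\theta+2xa_0\theta^2,\qquad \rho=\sqrt{1+a_0\psi},\qquad p=(p_0+2xa_0\theta)/\rho .$$
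The relations $r=y/a$ and $k=r(y-\mu)$ then give $r=r_0+d$ and
$$d=\psi\Big[y_b\frac{\rho^2+\rho+1}{\rho+1}-b\Big],\qquad u=\frac{u_0}{1+du_0},\qquad k=k_0+d\,(y_b\rho-b-\mu)+\frac{y_by_0\psi}{1+\rho}.$$

*Parts 3 and 4.* These are shift$(\tau\,\partial_pK_3)$ and kick$(\tau\,\partial_uV)$, respectively.

*Part 5.* With $\theta=\gamma_1\ell\tau$, the equations $r'=up$, $p'=u^2p^2/2$ have the solution $r=r_0\rho^2$, $p=p_0\rho$, where $\rho^3=1+\tfrac32\theta u_0^2p_0$. This is a kick followed by a shift, with
$$g=\frac{3\theta p_0^2}{2(\rho^2+\rho+1)},\qquad d=\frac{3\theta u_0p_0(\rho+1)}{2(\rho^2+\rho+1)}.$$

*Part 6.* Here $up$ is constant. With $\theta=\gamma_2\ell^2u_0p_0\tau$, the equations $r'=u$, $p'=u^2p$ give $r=r_0\rho$, $p=p_0\rho$, where $\rho^2=1+2\theta u_0^2$. This is a kick followed by a shift, with
$$g=\frac{2\theta p_0}{1+\rho},\qquad d=\frac{2\theta u_0}{1+\rho}.$$

*Parts 7–10.* Write $K_i=u\,\Xi_i(\omega)$. Both factors are constant. The radial variables receive kick$(\tau\Xi_i)$, and $\omega$ follows the flow of $\Xi_i$ over $\theta=u\tau$. These flows are rotations, which we specify by rotation vectors.

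- For $i=6+j$ with $j=1,2$, use $2\mathbf L\cdot\mathbf S_j=(\mathbf L+\mathbf S_j)^2-\ell-\mathbf S_j^2$, whose terms commute. Rotate $\mathbf N,\mathbf L,\mathbf S_j$ by $\sigma_j\theta(\mathbf L+\mathbf S_j)$. Then rotate $\mathbf N$ by $-\sigma_j\theta\mathbf L$, using the new $\mathbf L$.
- For $i=9$, rotate each $\mathbf S_j$ by $3w_j\theta(\mathbf N\cdot\mathbf S_0)\mathbf N$ and set $\mathbf L=\mathbf J-\mathbf S_1-\mathbf S_2$.
- For $i=10$, rotate both spins by $-w_1w_2\theta(\mathbf S_1+\mathbf S_2)$.

None of the final formulas for $Z$ divides by $u$, $a$, $y_b$ or $x$. By continuity they hold where these quantities vanish. For $Z$ in a bounded set and small $|\tau|$, all radicands and denominators stay positive.

### 2.3 Physical time and the complete scheme

The time $t$ does not act back on $Z$, so we may distribute $dt/ds=r^2$ among the parts. Uniform accuracy depends on how this is done. With $\nu=-\varepsilon F'(\mu)/q$, we assign
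$$\frac{dt}{d\tau}=r^2+\nu r-\frac{2\varepsilon f_2k}{q}\ \ \text{in Part 0},\qquad \frac{dt}{d\tau}=\frac{F'(y)\,r}{q}\ \ \text{in Part 1},\tag{8}$$
and keep $t$ fixed in the other parts. The first rate plus $\varepsilon$ times the second equals $r^2$, because $r[F'(y)-F'(\mu)]=2f_2k$.

Both rates can be integrated explicitly. We give the formulas for $E<0$. In Part 0, let
$$\Omega=u_0G_0-p_0G_1+i\sqrt{-2x}\,G_1,\qquad G_j=G_j(2k,\theta/2).$$
The double-angle formulas and $\mathcal C=x$ give $|\Omega|^2=u_0u$, and then $(\arg\Omega)'=\sqrt{-2x}/(2u)$. Hence, on the continuous branch starting at zero,
$$\chi:=\int r\,d\theta=\frac{2\arg\Omega}{\sqrt{-2x}}.$$
In Part 0 we have $dr/d\chi=rp$ and $d^2r/d\chi^2=2xr+\mu$. In Part 1 we have $d^2r/d\theta^2=2xr+y$. Integration gives
$$\begin{aligned}
\text{Part 0:}\quad q\,\Delta t&=r_0G_1+r_0p_0G_2+\mu G_3+\nu\chi-2\varepsilon f_2k\tau, &G_j&=G_j(2x,\chi),\\
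\text{Part 1:}\quad q\,\Delta t&=r_0G_1+r_0p_0G_2+yG_3, &G_j&=G_j(2x,\theta).
\end{aligned}$$
Kepler's equation is never inverted.

Let $\phi^i_\tau$ denote the flow of Part $i$. The second-order method is
$$\Psi^{(2)}_h=\phi^{10}_{\varepsilon h/2}\circ\cdots\circ\phi^{1}_{\varepsilon h/2}\circ\phi^0_h\circ\phi^{1}_{\varepsilon h/2}\circ\cdots\circ\phi^{10}_{\varepsilon h/2}.$$
Methods of every even order follow from the composition of Yoshida (1990),
$$\Psi^{(m+2)}_h=\Psi^{(m)}_{\gamma h}\circ\Psi^{(m)}_{(1-2\gamma)h}\circ\Psi^{(m)}_{\gamma h},\qquad \gamma=\big(2-2^{1/(m+1)}\big)^{-1}.$$
We fix $m$ and write $\Psi_h=\Psi_h^{(m)}$, $(Z_n,t_n)=\Psi_h^n(Z_0,0)$ and $s_n=nh$.

**Theorem 1.** *For fixed $E$, the map $Z_n\mapsto Z_{n+1}$ is symmetric and Poisson. In particular, for $u>0$ it is symplectic on the physical phase space with fixed spin lengths. It conserves $\mathbf J$, $|\mathbf S_j|$, $|\mathbf N|$, $\mathbf N\cdot\mathbf L$ and $\mathcal C$ exactly. If $E<0$, then $u>0$ in every substep, so a bound orbit is never ejected.*

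*Proof.* The method is a palindromic product of exact flows of rotation-invariant Hamiltonians. Such flows preserve the bracket, its Casimirs and $\mathbf J$. If $u$ vanished along one of them, $\mathcal C=x$ would give $p^2/2=x$, which is impossible for $x<0$. ∎

## 3 Error analysis

Fix positive numbers $E_*,l_*,J_*$, and consider all initial data with
$$0\le\varepsilon\le1,\qquad |E|\le E_*,\qquad |\mathbf S_1|+|\mathbf S_2|+l_*\le|\mathbf J|\le J_*.\tag{9}$$
All constants below depend only on $E_*,l_*,J_*,\beta$ and $m$, and $C$ may change from line to line.

The class (9) contains $E=0$, so it allows arbitrarily distant apocentres. It does not require a weak field or regular motion. For suitable bounds it contains both test orbits of Luo et al. (2022), which have $|\mathbf L|\ge3.9$ and spin lengths of about $1/4$.

### 3.1 Confinement

Let $\mathcal D$ be the set of $Z$ with $\mathcal C=x$, $|\mathbf N|=1$, $\mathbf N\cdot\mathbf L=0$, the initial values of $\mathbf J$ and $|\mathbf S_j|$, and $|K|\le K_*$. Points with $u\le0$ are included.

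**Lemma 1.** *For a sufficiently small constant $K_*>0$, the set $\mathcal D$ is compact and is bounded uniformly over (9).*

*Proof.* By (3), the numbers $x,q,1/q,\mu,\nu$ are bounded. On $\mathcal D$, the vector $\omega$ is bounded and $\ell\ge l_*^2$. Put $P^2=p^2+\ell u^2$, so that $|p|\le P$ and $|u|\le P/l_*$.

By (3), $A(P^2/2)\ge c'(P^2+\varepsilon^2P^6)$ for some $c'>0$. For $P\ge1$, all other terms of (1) are bounded by $C(P+\varepsilon P^3+\varepsilon^2P^5)$, and $2\varepsilon P^3\le P+\varepsilon^2P^5$. Hence
$$(c'-C/P)(P^2+\varepsilon^2P^6)\le H=E+u^2K\le E_*+K_*P^2/l_*^2 .$$
With $K_*=c'l_*^2/2$, this bounds $P$, and therefore $u$, $p$ and $a$.

Multiplying (7) by $u$ gives
$$uK=\bar q\,y+B(z)+u\,[\cdots],\qquad \bar q=q+\varepsilon f_2a+\varepsilon^2\alpha_2a^2,$$
where $[\cdots]$ is the bracket in (2), which is now bounded. The factor $\bar q$ is the mean of $A'$ between $x$ and $z$, so $\bar q\ge c$. Thus $y$ is bounded. Finally, $K_1,\dots,K_{10}$ depend on $k$ only through $y$, so (7) bounds $k$. ∎

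Consequently the exact flow of $K$ on $\mathcal D$ exists for all $s$. For $h$ below a constant $h_0$, all substeps of a step starting in $\mathcal D$ stay in a bounded set, where the formulas of Section 2.2 are valid.

To extract a factor $\varepsilon$ from the estimates, we use the family $K^\lambda=K_0+\lambda\sum_{i\ge1}K_i$. The coefficients inside the $K_i$ and in (8) are held fixed. The actual problem is $\lambda=\varepsilon$, and at $\lambda=0$ the method is exact.

### 3.2 Energy error

**Theorem 2.** *There are constants $h_0,c_1,C>0$ such that, for all data (9), $h\le h_0$ and $nh\le\exp(c_1/2h)$, we have $Z_n\in\mathcal D$ and*
$$|H(Z_n)-E|\le C\varepsilon h^m\,u_n^2 .\tag{10}$$

*Proof.* We use the following result of backward error analysis (Benettin & Giorgilli 1994; Hairer, Lubich & Wanner 2006, Theorems IX.7.5 and IX.7.6). Suppose that a vector field and a consistent one-step method for it are holomorphic and bounded on a complex ball, for complex $h$ in a disc. Then the modified field $\sum_jh^{j-1}\mathcal F_j$ satisfies $|\mathcal F_j|\le C(C_1j)^{j-1}$ on a smaller concentric ball. Put $c_1=\exp(-1)/C_1$ and truncate the series at $j_*=\lfloor c_1/h\rfloor$. For small $h$, the time-$h$ flow of the truncated field differs from the method, at the centre of the ball, by at most $Ch\exp(-c_1/h)$. The constants depend only on the radii and the bounds.

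Our vector fields are polynomials with bounded coefficients. By Lemma 1, the hypotheses hold uniformly on balls centred in $\mathcal D$ and for complex $|\lambda|\le1$. By the Baker–Campbell–Hausdorff formula, $\mathcal F_j$ has a global Hamiltonian $K^{[j]}$, which is a combination of iterated brackets of $j$ of the parts.

The bracket is degenerate, so we bound $K^{[j]}$ by a separate device, similar to one of Skeel & Hardy (2001). Adjoin a canonical pair $(\zeta,\varpi)$ and multiply every part by $\varpi$. The $j$th modified Hamiltonian becomes $\varpi^jK^{[j]}$, and at $\varpi=1$ the $\zeta$-component of its field is $jK^{[j]}$. The quoted result, applied to this larger system, gives $|K^{[j]}|\le C(C_1j)^{j-1}$. Since the method has order $m$, we also have $K^{[j]}=0$ for $2\le j\le m$.

Let $\widetilde K=\sum_{j\le j_*}h^{j-1}K^{[j]}$. Since $C_1jh\le\exp(-1)$ in this sum, $|\widetilde K-K^\lambda|\le Ch^m$ on the smaller ball. Cauchy's estimate then bounds $\nabla\widetilde K$ near the centre. The truncated field conserves $\widetilde K$, so
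$$|\widetilde K(\Psi_hZ)-\widetilde K(Z)|\le Ch\exp(-c_1/h),\qquad Z\in\mathcal D.$$

Both $\widetilde K-K^\lambda$ and $\widetilde K\circ\Psi_h-\widetilde K$ are holomorphic in $\lambda$ and vanish at $\lambda=0$. By the Schwarz lemma, both bounds gain a factor $\varepsilon$ at $\lambda=\varepsilon$. As long as the earlier points lie in $\mathcal D$, summation from $K(Z_0)=0$ gives
$$|K(Z_n)|\le C\varepsilon\big[h^m+nh\exp(-c_1/h)\big]\le C'\varepsilon h^m .$$
This is below $K_*$ for small $h_0$. Together with Theorem 1, it closes the induction. Finally, $H-E=u^2K$. ∎

### 3.3 Distance from the exact solution

Write $Z(s)$ for the exact solution as a function of $s$. Write $Z[t]$ and $r[t]$ for the same solution as a function of physical time.

**Theorem 3.** *There are constants $h_0,c_0,\Lambda,C>0$ with the following property. For data (9) and $h\le h_0$, suppose that*
$$\delta_n:=\varepsilon h^m\big(\exp(\Lambda s_n)-1\big)\le c_0 .$$
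*Then $|Z_n-Z(s_n)|\le C\delta_n$. If $E<0$, then also*
$$|r_n-r[t_n]|+|Z_n-Z[t_n]|\le C\delta_n .\tag{11}$$

The momentum $\mathbf p=p\mathbf N+u\mathbf L\times\mathbf N$ and every subterm of $H$ are polynomials in $Z$, so they obey the same bounds. The error of $r$ in (11) is absolute, although $r$ and the period are unbounded as $E\to0^-$. The first estimate remains valid through $u=0$, which an escaping orbit reaches at finite $s$.

The proof needs a norm adapted to large $r$. Let $E<0$ and use the coordinates $(r,p,\omega,t)$. Write $X_\Phi$ for the Hamiltonian field of $\Phi$, and define
$$W_1=X_p=\partial_r,\qquad W_2=X_u=u^2\partial_p,\qquad W_3=X_k+\frac{r^2+\nu r}{q}\,\partial_t,\qquad W_4=\partial_t,$$
where $X_k=r^2p\,\partial_r-(2ra-\mu)\partial_p$. Let $W_5,\dots,W_{16}$ be the derivatives with respect to the components of $\omega$. For a tangent vector $\xi$, set
$$\|\xi\|=\min\Big\{|(c_j)|:\ \xi=\sum_jc_jW_j\Big\}.$$
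Call a field *regular* if it is a combination of the $W_j$ whose coefficients are polynomials in $Z$, bounded on bounded sets uniformly over (9).

By (5), each $W_j$ maps polynomials in $Z$ to polynomials in $Z$. Direct differentiation shows that the only nonzero commutators are
$$[W_1,W_2]=-2uW_2,\qquad [W_2,W_3]=W_1,\qquad [W_1,W_3]=2uW_3+2kW_2-\frac\nu qW_4 .\tag{12}$$

Let $\hat X_i$ be the field of Part $i$, including its rate (8). All the $\hat X_i$ are regular:

- Apart from its rotation, $\hat X_0=qW_3-(2\varepsilon f_2k/q)W_4$.
- We have $uW_3+kW_2=X_y+q^{-1}(r+\nu)\partial_t$. Hence $\hat X_1=F'(y)\,[uW_3+kW_2-(\nu/q)W_4]$.
- The field $\hat X_2$ is a polynomial combination of $W_1$ and $aX_y=a(uW_3+kW_2)-q^{-1}(y+\nu a)W_4$.
- The other parts involve only $W_1$, $W_2$ and $W_5,\dots,W_{16}$.

Thus $\hat X=\hat X_0+\varepsilon\sum_{i\ge1}\hat X_i=X_K+r^2\partial_t$ is regular. We denote its flow by $\varphi_s$.

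For any regular field $X$, equation (12) gives $[X,W_j]=\sum_i\Gamma_{ij}(Z)W_i$ with polynomial $\Gamma_{ij}$. The variational equation along its flow $\phi_\tau$ is then solved by
$$D\phi_\tau\,W_j=\sum_iM_{ij}\,W_i\circ\phi_\tau,\qquad \partial_\tau M=-\Gamma(\phi_\tau Z)\,M,\qquad M|_{\tau=0}=I.\tag{13}$$
The matrix $M$ is determined by polynomial equations in $Z$ alone. In particular, Lemma 1 gives a constant $\Lambda$ such that
$$\|D\varphi_s\,\xi\|\le\exp(\Lambda|s|)\,\|\xi\|\qquad\text{on }\mathcal D.\tag{14}$$

**Lemma 2.** *Define the continuous curve $Y(nh+\tau)=\Psi_\tau(Z_n,t_n)$ for $0\le\tau\le h$. While its $Z$-component lies in $\mathcal D$, it satisfies $Y'=\hat X+R$ with $\|R\|\le C\varepsilon h^m$. For any sign of $E$, the same holds for the $Z$-components in the Euclidean norm.*

*Proof.* For general $\lambda$, write $\Psi_\tau=\phi^{(l)}_{a_l\tau}\circ\cdots\circ\phi^{(1)}_{a_1\tau}$. Here $\phi^{(j)}$ is the flow of a field $X^{(j)}$ taken from $\hat X_0,\lambda\hat X_1,\dots,\lambda\hat X_{10}$. Then $\partial_\tau\Psi_\tau=D_\tau\circ\Psi_\tau$, where
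$$D_\tau=\sum_ja_j\,\big(\phi^{(l)}_{a_l\tau}\big)_*\cdots\big(\phi^{(j+1)}_{a_{j+1}\tau}\big)_*X^{(j)} .$$
By (13), $D_\tau=\sum_id_i(\tau,\lambda,Z)W_i$. The coefficients $d_i$ are smooth, and their derivatives are uniformly bounded for $Z\in\mathcal D$, $0\le\tau\le h_0$ and $0\le\lambda\le1$.

Since the method has order $m$, we have $D_\tau-D_0=O(\tau^m)$ at each point. At $\lambda=0$ we have $D_\tau=\hat X_0$ for all $\tau$. At $\lambda=\varepsilon$, where $D_0=\hat X$, Taylor's formula therefore gives
$$R=D_\tau-\hat X=\sum_i\left[\int_0^\varepsilon\!\!\int_0^\tau\frac{(\tau-v)^{m-1}}{(m-1)!}\,\partial_\lambda\partial_v^md_i(v,\lambda,Z)\,dv\,d\lambda\right]W_i .$$
Each coefficient is $O(\varepsilon h^m)$. For the last assertion, apply the same formula to the polynomial fields on $Z$-space. ∎

The next lemma shows that the singular errors in $r$ and $t$ cancel when states are compared at equal time. We write $\xi(r)$ and $\xi(t)$ for the components of $\xi$.

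**Lemma 3.** *Let $E<0$, let $\xi$ be a tangent vector at a point of $\mathcal D$, and put $\vartheta=u^2\xi(t)$. Then $\xi-\vartheta\hat X$ has zero $t$-component. Its $r$-component, its $Z$-components and $\vartheta$ are all bounded by $C\|\xi\|$.*

*Proof.* Write $\xi=\sum c_jW_j$ with $|(c_j)|=\|\xi\|$, and $\hat X=\sum\kappa_jW_j$ with bounded $\kappa_j$. Taking $t$-components and using $\hat X(t)=r^2$, we get
$$\vartheta=c_3\frac{1+\nu u}{q}+u^2c_4,\qquad 1=\kappa_3\frac{1+\nu u}{q}+u^2\kappa_4 .$$
The first equation bounds $\vartheta$, and hence the $Z$-components. The two together give $c_3-\vartheta\kappa_3=u^2(c_3\kappa_4-c_4\kappa_3)$. Therefore
$$(\xi-\vartheta\hat X)(r)=c_1-\vartheta\kappa_1+r^2p\,(c_3-\vartheta\kappa_3)=c_1-\vartheta\kappa_1+p\,(c_3\kappa_4-c_4\kappa_3),$$
which is bounded by $C\|\xi\|$. ∎

*Proof of Theorem 3.* Enlarge $\Lambda$ so that it also bounds the Jacobian of $X_K$ on $\mathcal D$. Lemma 2 gives $|K(Y(s))|\le C\varepsilon h^ms\le C\delta_n/\Lambda$ for $s\le s_n$, as long as $Y$ remains in $\mathcal D$. For small $c_0$ it therefore remains there, and so does every exact orbit starting on it.

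The curve $v\mapsto\varphi_{s_n-v}(Y(v))$, $0\le v\le s_n$, joins $Z(s_n)$ to $Z_n$. Its velocity in $Z$ is at most $C\varepsilon h^m\exp[\Lambda(s_n-v)]$. Integration proves the first estimate.

Now let $E<0$. On $\mathcal D$, the rate $dt/ds=r^2$ has a positive lower bound. Hence there is a unique $T(v)$ for which
$$Q(v)=\varphi_{T(v)}(Y(v))$$
has time coordinate $t_n$. It is piecewise differentiable by the implicit function theorem. We have $T(s_n)=0$, so $Q(s_n)$ is the numerical state, while $Q(0)$ is the exact state at physical time $t_n$.

Differentiation gives $Q'=(T'+1)\hat X+\xi$ with $\xi=D\varphi_T\,R$. The $t$-component of $Q'$ vanishes, so $T'+1=-\vartheta$ and $Q'=\xi-\vartheta\hat X$. Lemmas 2 and 3 and inequality (14) now yield
$$|T'+1|+|Q'(r)|+|Q'(Z)|\le C\varepsilon h^m\exp(\Lambda|T|).$$
Integrate backwards from $v=s_n$. While $|T-(s_n-v)|\le1$, the integral of the right side is at most $C\delta_n$. For small $c_0$ this is below $1/2$, so the condition on $T$ persists down to $v=0$. The same integral bounds the $r$- and $Z$-components of $Q(s_n)-Q(0)$, which proves (11). ∎

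### 3.4 Number of steps

On $\mathcal D$, equation (7) gives $d\mathbf N/ds=[\mathbf L+O(\varepsilon)]\times\mathbf N$ and $d\mathbf L/ds=O(\varepsilon)$. In a weak field, one revolution therefore takes $\Delta s=2\pi/|\mathbf L|+O(\varepsilon)$, uniformly in $e$. By Theorem 3, a fixed number of revolutions can be computed to a small tolerance $\delta$ in
$$O\big(1+(\varepsilon/\delta)^{1/m}\big)$$
steps, whatever the eccentricity.

A distant apocentre is also inexpensive when $\varepsilon=1$. Let $|E|$ be small and $r_*$ large. For $r\ge r_*$ we have $z=x+uy=O(|E|+1/r_*)$, and the exact solution satisfies
$$dp/ds=\partial_uH=-1+O(|E|+1/r_*).$$
An entire excursion beyond $r_*$ thus takes $\Delta s=O(\sqrt{|E|+1/r_*})$.

For comparison, take a Newtonian orbit with pericentre $r_p$ and semimajor axis $a_{\rm orb}=r_p/(1-e)$. Give all methods the same time step $hr_p^2$ at pericentre. The numbers of steps per orbit are then
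$$\frac{2\pi a_{\rm orb}^{3/2}}{hr_p^2}\ \ (\text{fixed step}),\qquad \frac{2\pi a_{\rm orb}^{1/2}}{hr_p}\ \ (dt\propto r),\qquad \frac{2\pi}{h\sqrt{r_p(1+e)}}\ \ (dt\propto r^2).$$
Table 1 lists their ratios.

**Table 1.** Characteristics of the methods. Step counts are relative to the present method, at equal resolution of the pericentre passage.

| Method | Equations solved in a step | Relative number of steps | Value at $e=0.99$ |
|---|---|---|---|
| CM4 (Luo et al. 2022) | scale factors | $(1+e)^{1/2}(1-e)^{-3/2}$ | $1.4\times10^3$ |
| Jiang & Mei (2026) | Kepler's equation | $(1+e)^{1/2}(1-e)^{-3/2}$ | $1.4\times10^3$ |
| Preto & Saha (2009), test particles | implicit midpoint rule | $(1+e)^{1/2}(1-e)^{-1/2}$ | $14$ |
| This work | none | $1$ | $1$ |

## 4 Summary

Correction maps are needed in a doubled phase space because the integrator does not keep the copies equal. We have used a different extension, whose consistency condition is a Casimir and is preserved by every substep. The additional variable also makes the full 2PN spinning Hamiltonian polynomial and regular at infinite separation.

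The resulting methods are explicit, symmetric and symplectic, and they conserve $\mathbf J$ and the spin lengths. Their energy error is $O(\varepsilon h^m/r^2)$ for exponentially many steps. On bound orbits their error at equal physical time, including that of each Hamiltonian subterm, is uniform in the eccentricity. The growth $(1-e)^{-3/2}$ in the cost of CM4 and its successors is thereby replaced by a constant.

The results have limits. They concern conservative 2PN motion with $|\mathbf J|>|\mathbf S_1|+|\mathbf S_2|$, and the estimate in physical time is proved only for bound orbits. The trajectory bound grows exponentially with $s$, as must be expected when chaotic orbits are included. A fourth-order step contains 61 elementary flows, against seven gradient evaluations and a correction for CM4. We have not measured running times, and cheaper schemes may remain faster at low eccentricity.

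## Data availability

No data were generated or analysed.
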